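\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Completions of contraction morphisms]
{Completions of contraction morphisms with the same relative Picard number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M25; Secondary 14E30.}
\keywords{Toric varieties, Mori theory, equivariant completion, relative Picard number}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\ol}{\overline}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newtheorem{say}[thm]{}
\newtheorem*{notation}{Notation}

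\begin{document}

\begin{abstract}
Every toric contraction morphism has an equivariant completion which is locally a product along the boundary. This completion keeps the relative Picard number, the relative Mori cone, the fibers, and the singularities of the source and the target. This answers a question of Koll\'ar and removes the assumption on the canonical divisor from Fujino's completion theorem. We also answer Koll\'ar's question for two classes of non-toric morphisms: contractions of Fano type in characteristic zero with an action of a connected linear algebraic group, and, without a group action, all projective contractions of normal quasi-projective varieties.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{fujino}, Fujino proved that the contraction of an extremal ray on a toric variety has an equivariant completion of relative Picard number one. This makes the results of \cite{reid} available for non-complete toric varieties (see \cite[Section 3]{fujino} and \cite{sato}). The aim of this paper is to do the same for morphisms of any relative Picard number, and to find out how much else a completion can keep.

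Given a projective morphism $f:X\to Y$, we look for a diagram
$$
\begin{matrix}
\ol f: & \ol X& \longrightarrow &\ol Y\\
 & \cup & &\cup\\
f: & X& \longrightarrow &Y
\end{matrix}
$$
with $\ol X$ and $\ol Y$ complete, in which the following data do not change:
\begin{enumerate}
\item[(i)] the relative Picard number and, if possible, the relative Mori cone,
\item[(ii)] the singularities of the source and the target,
\item[(iii)] the fibers.
\end{enumerate}
Theorems 2.11 and 2.12 of \cite{fujino} treat toric contractions with $\rho(X/Y)=1$. They keep the $\Q$-factoriality of $X$, and they keep terminal or canonical singularities provided that $-K_X$ is $f$-nef. Koll\'ar asked whether the relative Picard number can be kept when it is at least two \cite[Question 2.14]{fujino}. We know of no earlier answer. The closest later works are W{\l}odarczyk's equisingular compactification of a single toroidal variety \cite{wlo} and the log canonical closures of Hacon and Xu \cite{hx}. They are not concerned with the relative Picard number. For a recent completion of a local toric model by explicit computation, see \cite{fs2}.

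Our main result is Theorem \ref{main}. It keeps all of (i), (ii) and (iii) for every toric contraction, with no condition on $\rho(X/Y)$ or $K_X$. For instance, $\ol X$ is smooth whenever $X$ is. The proof does not use the Minimal Model Program (MMP), and it gives the fan of $\ol X$ explicitly once a completion of $Y$ is known. Theorem \ref{all} drops the assumption that $f$ is a contraction. Theorem \ref{given} treats the case where $\ol Y$ is fixed in advance.

Koll\'ar's question also makes sense for non-toric varieties. Theorem \ref{fano} answers it for contractions of Fano type in characteristic zero, equivariantly for any connected linear algebraic group and keeping $\Q$-factoriality. Theorem \ref{general} answers it, without a group action, for all projective contractions of normal quasi-projective varieties in any characteristic. We do not settle the case of an arbitrary contraction with an action of a connected group (Question \ref{open}).

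The paper is arranged as follows. Section \ref{sec2} contains the toric theorems, and Section \ref{sec3} applies them to the toric Mori theory. Section \ref{sec4} treats non-toric contractions. The examples in Section \ref{sec5} show that several natural strengthenings of our theorems are false.

\begin{notation}
Varieties are normal and defined over an algebraically closed field $k$. The numbering of \cite{fujino} is that of the arXiv version.

(i) A \emph{contraction} is a proper morphism $f:X\to Y$ with $f_*\cO_X=\cO_Y$. A \emph{toric morphism} is one induced by a homomorphism of lattices. For a toric contraction this homomorphism is surjective. We write $\langle w_1,\dots,w_r\rangle$ for the cone spanned by $w_1,\dots,w_r$, and $N_\sigma$ for the set of points of the lattice $N$ in the linear span of a cone $\sigma$.

(ii) A \emph{completion} of a proper morphism $f$ is a diagram as above, with $X$ and $Y$ open and dense. Then $\ol f^{-1}(Y)=X$. We call the completion \emph{projective} if $\ol f$ is projective.

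(iii) $N^1(X/Y)$ is the $\Q$-vector space of $\Q$-Cartier divisors modulo numerical equivalence over $Y$, and $\rho(X/Y)$ is its dimension. A completion is \emph{tight} if the restriction map
$$\res:N^1(\ol X/\ol Y)\longrightarrow N^1(X/Y)$$
is bijective. A divisor on $\ol X$ is ample, or numerically trivial, \emph{over $Y$} if its restriction to $X$ is so.
\end{notation}

\section{Equivariant completions of toric morphisms}\label{sec2}

We first prepare the base. Let $\Delta$ be a subfan of a fan $\Delta'$ in $N_{\mathbb R}$.

\begin{defn}
The fan $\Delta'$ is \emph{simplicial relative to $\Delta$} if every $\gamma\in\Delta'$ has the form
$$\gamma=\sigma+\langle w_1,\dots,w_r\rangle,$$
where $\sigma\in\Delta$ and the $w_i\in N\setminus|\Delta|$ are primitive and linearly independent modulo $N_\sigma$. We call $\sigma$ the \emph{old part} and $\langle w_1,\dots,w_r\rangle$ the \emph{new part} of $\gamma$. Both are determined by $\gamma$, and the faces of $\gamma$ are the sums of a face of each. We put
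$$m(\gamma):=[N_\gamma:N_\sigma+\Z w_1+\dots+\Z w_r].$$
If $m(\gamma)=1$ for all $\gamma$, then $\Delta'$ is \emph{regular relative to $\Delta$}.
\end{defn}

Recall that the star subdivision at a primitive vector $v$ replaces each cone $\gamma\ni v$ by the cones $\delta+\langle v\rangle$, where $\delta$ runs through the faces of $\gamma$ not containing $v$. It defines a projective morphism, for which the negative of the divisor corresponding to $v$ is $\Q$-Cartier and relatively ample (see \cite[Section 11.1]{cls}).

The next lemma is a form of W{\l}odarczyk's relative desingularization of conical complexes \cite{wlo}. We include a short proof, modeled on \cite{kkms}.

\begin{lem}\label{regular}
Finitely many star subdivisions at vectors outside $|\Delta|$ make $\Delta'$ regular relative to $\Delta$.
\end{lem}

\begin{proof}
For each $\gamma\in\Delta'\setminus\Delta$, choose a primitive vector $b_\gamma$ in its relative interior. Subdivide at these vectors in order of decreasing $\dim\gamma$. The resulting cones are $\sigma+\langle b_{\gamma_1},\dots,b_{\gamma_r}\rangle$, where $\sigma\prec\gamma_1\prec\dots\prec\gamma_r$ is a strictly increasing chain with $\sigma\in\Delta$ and $\gamma_i\notin\Delta$. So we may assume that $\Delta'$ is simplicial relative to $\Delta$. Note that if $m(\gamma)=1$, then $m=1$ on all faces of $\gamma$.

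Among the cones with $m>1$, choose $\gamma=\sigma+\langle w_1,\dots,w_r\rangle$ for which the pair $(\dim\sigma,m(\gamma))$ is lexicographically maximal. There is a lattice point
$$v=u+a_1w_1+\dots+a_rw_r$$
with $u$ in the span of $\sigma$, $0\le a_i<1$, and not all $a_i$ zero. After adding an element of $N_\sigma$ and dividing by a positive integer, we may assume that $u$ lies in the relative interior of $\sigma$ and that $v$ is primitive. Then $v$ lies in the relative interior of $\gamma_0:=\sigma+\langle w_i\mid a_i>0\rangle$. Hence $v\notin|\Delta|$ and $m(\gamma_0)>1$.

Every cone $\gamma'\ni v$ has $\gamma_0$ as a face, so $m(\gamma')>1$. By maximality, the old part of $\gamma'$ is $\sigma$, and $m(\gamma')\le m(\gamma)$. Subdivide at $v$, and consider a cone $\delta+\langle v\rangle$ with $\delta\prec\gamma'$ and $v\notin\delta$. Since $v$ is not in the span of $\delta$, the fan remains simplicial relative to $\Delta$. Either the old part of $\delta$ is a proper face of $\sigma$, or it is $\sigma$ and $\delta$ omits some $w_i$ with $a_i>0$. In the second case,
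$$m(\delta+\langle v\rangle)\le a_i\,m(\gamma')<m(\gamma).$$
Thus no larger pair appears, and the number of cones with the maximal pair drops. So the process stops.
\end{proof}

\begin{defn}
An equivariant completion $\ol f$ of a toric morphism $f$ is \emph{trivial at infinity} if, for every torus invariant affine open set $U\subset\ol Y$, the toric morphism $\ol f^{-1}(U)\to U$ is isomorphic to a product
$$f_0\times\mathrm{id}:X_0\times\mathbb A^r\longrightarrow U_0\times\mathbb A^r$$
in such a way that $U\cap Y$ corresponds to $U_0\times\mathbb G_m^r$.
\end{defn}

We now come to the main theorem.

\begin{thm}[Completions trivial at infinity]\label{main}
Let $f:X\to Y$ be a toric contraction, and let $Y'$ be an equivariant completion of $Y$. Then $f$ has an equivariant completion $\ol f:\ol X\to\ol Y$ which is trivial at infinity. The variety $\ol Y$ is projective over $Y'$ and depends only on $Y\subset Y'$. Moreover:
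\begin{enumerate}
\item[(i)] Restriction gives $\Pic(\ol X)/\ol f^*\Pic(\ol Y)\simeq\Pic(X)/f^*\Pic(Y)$. The completion is tight, and $NE(X/Y)=NE(\ol X/\ol Y)$. In particular,
$$\rho(\ol X/\ol Y)=\rho(X/Y).$$
\item[(ii)] If $f$ is projective, then so is $\ol f$.
\item[(iii)] If $X$ is smooth, $\Q$-factorial, Gorenstein, $\Q$-Gorenstein, terminal or canonical, then so is $\ol X$. The same holds for $Y$ and $\ol Y$.
\item[(iv)] Every closed fiber of $\ol f$ is isomorphic to a fiber of $f$. If $f$ is smooth, flat or small, then so is $\ol f$.
\end{enumerate}
\end{thm}

By \cite{sumihiro}, such a $Y'$ always exists, and it can be taken projective if $Y$ is quasi-projective.

\begin{proof}
Let $\Sigma$ and $\Delta$ be the fans of $X$ and $Y$. Let $p:N_X\to N_Y$ be the surjection defining $f$, and fix a linear section $s:N_Y\to N_X$. By Lemma \ref{regular}, the fan of $Y'$ has a projective subdivision $\ol\Delta$ which is regular relative to $\Delta$. It defines $\ol Y$. Whenever we write $\sigma+\tau\in\ol\Delta$, we mean that $\sigma$ is the old part and $\tau$ is the new part. We put
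$$\ol\Sigma:=\{\xi+s(\tau)\mid \xi\in\Sigma,\ \sigma+\tau\in\ol\Delta,\ p(\xi)\subset\sigma\}.$$

We check that $\ol\Sigma$ is a complete fan. The spans of $\xi$ and $s(\tau)$ meet only in $0$, as one sees by applying $p$. So $\xi+s(\tau)$ is strongly convex, and its faces belong to $\ol\Sigma$. For $y\in\sigma+\tau$, let $\nu(y)\in\tau$ be the second component of $y$. This is compatible with passing to faces, so $\nu$ is well defined on $(N_Y)_{\mathbb R}$. It vanishes on $|\Delta|$. We have
$$\xi+s(\tau)=\{x\mid \nu p(x)\in\tau,\ \ x-s\nu p(x)\in\xi\}.$$
Hence the intersection of $\xi+s(\tau)$ and $\xi'+s(\tau')$ is $(\xi\cap\xi')+s(\tau\cap\tau')$, which is a face of both. Next, take any $x\in(N_X)_{\mathbb R}$, and let $p(x)\in\sigma+\tau$. Then $x-s\nu p(x)\in p^{-1}(\sigma)$. Since $f$ is proper, this point lies in a cone $\xi\in\Sigma$ with $p(\xi)\subset\sigma$. So $x\in\xi+s(\tau)$. Therefore $\ol\Sigma$ defines an equivariant completion $\ol f:\ol X\to\ol Y$.

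Let $\sigma+\tau\in\ol\Delta$ with $\tau=\langle w_1,\dots,w_r\rangle$. By relative regularity, there is a sublattice $N_0$ of $N_Y$ containing $(N_Y)_\sigma$ such that
\begin{equation}\label{split}
N_Y=N_0\oplus\bigoplus_i\Z w_i,\qquad N_X=p^{-1}(N_0)\oplus\bigoplus_i\Z s(w_i).
\end{equation}
The cones of $\ol\Sigma$ mapping into $\sigma+\tau$ are exactly the cones $\xi+s(\tau')$ with $p(\xi)\subset\sigma$ and $\tau'$ a face of $\tau$. They form a product fan with respect to (\ref{split}). So $\ol f$ is trivial at infinity.

Assertions (iii) and (iv) follow, because $X_0\times\mathbb G_m^r$ is open in $X$ and $U_0\times\mathbb G_m^r$ is open in $Y$. A torus invariant divisor on $X$ has the form $D_0\times\mathbb G_m^r$ on each chart, and its closure is $D_0\times\mathbb A^r$. So the closure of an invariant Cartier divisor is Cartier, and the closure of an $f$-ample one is $\ol f$-ample. This proves (ii) and the surjectivity of $\Pic(\ol X)\to\Pic(X)$. In the same way, $\Pic(\ol Y)\to\Pic(Y)$ is surjective. The prime divisor in $\ol X\setminus X$ corresponding to $s(w)$ is the pull-back of the Cartier divisor on $\ol Y$ corresponding to $w$. These divisors generate the kernel of $\Pic(\ol X)\to\Pic(X)$, which gives the first assertion of (i).

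Finally, a curve contracted by $\ol f$ has the form $C\times\{a\}$ in some chart. It is numerically equivalent to $C\times\{(1,\dots,1)\}$, which lies in $X$. This proves the rest of (i).
\end{proof}

The connectedness of the fibers is not needed for the relative Picard number or for the singularities of the source. For those of the target, see Example \ref{five}.

\begin{thm}\label{all}
Let $f:X\to Y$ be any proper toric morphism, with Stein factorization $X\to Z\to Y$. Let $Y'$ be an equivariant completion of $Y$. Then $f$ has an equivariant completion $\ol f:\ol X\to\ol Z\to\ol Y$ such that $\ol X\to\ol Z$ is trivial at infinity, $\ol Z\to\ol Y$ is finite, and $\ol Y$ is projective over $Y'$.

In particular, $\ol f$ is tight and has the same relative Mori cone as $f$. It is projective if $f$ is, and the assertion about $\ol X$ in Theorem \ref{main} {\rm(iii)} holds.
\end{thm}

\begin{proof}
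The lattice of $Z$ is the image of $N_X$ in $N_Y$. Let $L$ be its real span. The cones $\sigma\cap L$, with $\sigma$ in the fan of $Y'$, define a completion $Z'$ of $Z$ and a finite toric morphism $q:Z'\to Y'$. Apply Theorem \ref{main} to $X\to Z$ and $Z'$. The morphism $\ol Z\to Z'$ is a composition of star subdivisions. So there is an effective invariant Cartier divisor $E$ supported in $\ol Z\setminus Z$ such that $-E$ is ample over $Z'$. Hence $\ol Z$ is the blow-up of an invariant ideal $\mathcal I\subset\cO_{Z'}$ which is trivial on $Z$.

Let $U_\sigma\subset Y'$ be an invariant affine chart. The dual cone of $\sigma\cap L$ is the image of the dual cone of $\sigma$. So every character regular on $q^{-1}(U_\sigma)$ has a positive power which is the pull-back of a character regular on $U_\sigma$. Choose finitely many monomial generators of $\mathcal I$ over each chart, and an exponent $n$ that works for all of them.

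On $U_\sigma$, let $\mathcal J$ be the ideal generated by the regular characters whose pull-backs lie in $\mathcal I^n$. This definition commutes with inverting a character. So it gives an invariant ideal $\mathcal J\subset\cO_{Y'}$, which is trivial on $Y$. The ideal $\mathcal J\cO_{Z'}$ is contained in $\mathcal I^n$ and contains the $n$-th powers of the generators of $\mathcal I$. Thus it has the same integral closure as $\mathcal I^n$, and its normalized blow-up is $\ol Z$.

It follows that $\ol Z$ is finite over the blow-up of $\mathcal J$. Let $\ol Y$ be the normalization of this blow-up. The morphism from $\ol Z$ lifts to $\ol Y$ on the open set $Z$. It then lifts everywhere, because $\ol Z$ is normal and normalization is finite.
\end{proof}

So far we have allowed ourselves to blow up the boundary of the base. We now fix the base. The next lemma and the construction in \ref{mmp} are used again in Section \ref{sec4}.

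\begin{lem}\label{vertex}
Let $f':X'\to\ol Y$ be a projective completion of a morphism $f:X\to Y$, not necessarily toric, for which $\res$ is surjective. Assume the following.
\begin{enumerate}
\item[(a)] There are $f'$-contracted curves $C_1,\dots,C_l$ such that every $f'$-contracted curve in $X'\setminus X$ is numerically equivalent to a non-negative combination of them.
\item[(b)] Every $\Q$-Cartier divisor which is nef over $\ol Y$ and ample over $Y$ is semi-ample over $\ol Y$.
\end{enumerate}
Then there is a contraction $X'\to\ol X$ over $\ol Y$ such that $\ol X\to\ol Y$ is a tight projective completion of $f$.
\end{lem}

\begin{proof}
For $I\subset\{1,\dots,l\}$, let $W_I\subset N^1(X'/\ol Y)$ be the subspace orthogonal to the $C_i$ with $i\in I$. Choose an $f'$-ample class $A$ such that $\res A$ lies in no proper subspace of the form $\res W_I$. Put $K:=\ker(\res)$. The rational polyhedron
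$$\{D\in A+K\mid D\cdot C_i\ge0\text{ for all }i\}$$
contains $A$, and by (a) it contains no line. Let $D$ be a vertex, and put $I:=\{i\mid D\cdot C_i=0\}$. Then $W_I\cap K=0$ and $\res A=\res D\in\res W_I$. So $\res$ maps $W_I$ isomorphically onto $N^1(X/Y)$.

By (a) and (b), $D$ defines a contraction $g:X'\to\ol X$ which is an isomorphism over $Y$. Clearly $g^*N^1(\ol X/\ol Y)\subset W_I$. Every $D'\in W_I$ close to $D$ is also semi-ample over $\ol Y$ and is zero on the same contracted curves as $D$. So $D'$ comes from $\ol X$. Hence $g^*N^1(\ol X/\ol Y)=W_I$.
\end{proof}

\begin{say}[The MMP along the boundary]\label{mmp}
The idea of running an MMP which does not touch $X$ comes from \cite{fujino}. Let $\ol f:\ol X\to\ol Y$ be a projective equivariant completion of a toric contraction, with $\ol X$ $\Q$-factorial. Let $D$ be a $\Q$-divisor on $\ol X$ which is numerically trivial over $Y$. Run the $D$-MMP over $\ol Y$ (see \cite[2.9]{fujino}). No curve in $X$ is contracted, so each step is an isomorphism over $Y$. At the end, the transform $D^+$ of $D$ is semi-ample over $\ol Y$. We obtain
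$$\ol X\dashrightarrow X^+\overset{f^+}{\longrightarrow}Y^+\overset{h}{\longrightarrow}\ol Y,
\qquad D^+\sim_\Q(f^+)^*Q.$$
Here $f^+$ is again a projective completion of $f$, $X^+$ is $\Q$-factorial, $h$ is an isomorphism over $Y$, and $Q$ is $h$-ample.
\end{say}

\begin{thm}[Completions over a given base]\label{given}
Let $f:X\to Y$ be a projective toric morphism, and let $\ol Y$ be any equivariant completion of $Y$.
\begin{enumerate}
\item[(1)] There is a tight projective equivariant completion $\ol f:\ol X\to\ol Y$.
\item[(2)] Assume that $f$ is a contraction and that $X$ is $\Q$-factorial. Then $\ol X$ in {\rm(1)} can be chosen $\Q$-factorial if and only if every Weil divisor on $\ol Y$ which is $\Q$-Cartier on $Y$ is $\Q$-Cartier.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{all} gives a projective equivariant completion $X'\to\ol Y$ for which $\res$ is surjective, and $X'$ is $\Q$-factorial if $X$ is. For a projective toric morphism, the relative Mori cone is spanned by finitely many curves, and relatively nef divisors are relatively semi-ample (see \cite{fs}). So (1) follows from Lemma \ref{vertex}.

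Suppose that $\ol f$ is tight and $\ol X$ is $\Q$-factorial. Let $P$ be a Weil divisor on $\ol Y$ whose Cartier locus $U$ contains $Y$. The closure $D$ of $\ol f^*(P|_U)$ is numerically trivial over $Y$, hence over $\ol Y$. So $D\sim_\Q\ol f^*P'$ for a $\Q$-Cartier divisor $P'$. Then $P\sim_\Q P'$ on $U$, whose complement has codimension at least two. Thus $P$ is $\Q$-Cartier.

Conversely, assume the condition on $\ol Y$. Among the projective equivariant completions $\ol X\to\ol Y$ with $\ol X$ $\Q$-factorial, choose one with $\rho(\ol X/\ol Y)$ minimal. Then no MMP as in \ref{mmp} contracts a divisor.

Suppose that a prime divisor $D\subset\ol X\setminus X$ has image of codimension at least two in $\ol Y$. Apply \ref{mmp} to $D$. Then $D^+$ is the pull-back of a non-zero effective $\Q$-divisor which is $h$-exceptional and $h$-ample. This contradicts the negativity lemma, so there is no such $D$.

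Now apply \ref{mmp} to any $D$ which is numerically trivial over $Y$. The morphism $h$ is small, since an $h$-exceptional divisor would be dominated by a divisor of the kind just excluded. By assumption $h_*Q$ is $\Q$-Cartier, so $Q=h^*h_*Q$. Hence $D\sim_\Q\ol f^*h_*Q$, and $\res$ is injective. It is surjective because $\ol X$ is $\Q$-factorial.
\end{proof}

\section{Applications to the toric Mori theory}\label{sec3}

We first return to the setting of \cite[Theorems 2.11 and 2.12]{fujino}. The extremal ray is now replaced by any face, and nothing is assumed about $K_X$.

\begin{cor}
Let $X\to Y$ be a projective toric morphism, and let $\varphi:X\to W$ be the contraction of a face of $NE(X/Y)$. Let $\ol Y$ be an equivariant completion of $Y$. Then $\varphi$ has a projective equivariant completion $\ol\varphi:\ol X\to\ol W$ which has properties {\rm(i)--(iv)} of Theorem \ref{main}, with $\ol W$ projective over $\ol Y$.
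\end{cor}

\begin{proof}
By Theorem \ref{all}, $W$ has an equivariant completion $W'$ which is projective over $\ol Y$. Apply Theorem \ref{main} to $\varphi$ and $W'$.
\end{proof}

Since $\ol Y$ in Theorem \ref{main} does not depend on $f$, we can complete a whole MMP at once.

\begin{cor}[Completion of an MMP]
Let $X\to Y$ be a projective toric contraction with $Y$ quasi-projective, and let $D$ be a torus invariant $\Q$-Cartier divisor on $X$. Let
$$X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_l$$
be a $D$-MMP over $Y$ in the sense of \cite[2.9]{fujino}, with extremal contractions $X_i\to W_i$. Then it is the restriction of a sequence
$$\ol X_0\dashrightarrow\ol X_1\dashrightarrow\cdots\dashrightarrow\ol X_l$$
of steps of the MMP for the closure $\ol D$ on projective toric varieties. Corresponding steps have the same type. Each property listed in Theorem \ref{main} {\rm(iii)} passes from $X_i$ and $W_i$ to $\ol X_i$ and $\ol W_i$.
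\end{cor}

\begin{proof}
Take $Y'$ projective. Fix $\ol Y$ and $s$ as in the proof of Theorem \ref{main}. Complete every $X_i\to Y$ using $s$, and every $W_i\to Y$ using the composition of $s$ with $N_X\to N_{W_i}$. The splittings (\ref{split}) are compatible with all the lattice maps involved. So over each chart of $\ol Y$, the whole diagram and the divisor $\ol D$ are products with $\mathbb A^r$.

By Theorem \ref{main} (i), $\ol X_i\to\ol W_i$ contracts a $\ol D$-negative extremal ray of $NE(\ol X_i/\ol Y)$. This cone is a face of $NE(\ol X_i)$, since $\ol Y$ is projective. The relative $\Proj$ defining the next model commutes with taking the product with $\mathbb A^r$, so that model is $\ol X_{i+1}$.
\end{proof}

In particular, every toric flip, flop or anti-flip between smooth varieties over an affine base is an invariant open part of one between smooth projective toric varieties.

\section{Completions of non-toric contraction morphisms}\label{sec4}

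In this section all varieties are quasi-projective, and all completions are completions by projective varieties.

\begin{say}[Contractions of Fano type]\label{ft}
Assume that $\operatorname{char}k=0$. A projective contraction $V\to S$ is \emph{of Fano type} if there is a klt pair $(V,\Delta)$ with $-(K_V+\Delta)$ ample over $S$. Equivalently, there is a klt pair $(V,\Theta)$ such that $\Theta$ is big over $S$ and $K_V+\Theta\sim_{\Q,S}0$ (see \cite[Section 2]{ps}). By the second description, the property is kept by birational contraction maps and small modifications of $V$ which are projective over $S$. It is also kept when $S$ is replaced by a birational model lying between $V$ and $S$.

We use the following result of \cite[Corollaries 1.4.2 and 3.9.2]{bchm}. Let $(V,\Gamma)$ be a $\Q$-factorial klt pair, projective over $S$, with $\Gamma$ big over $S$. Then some $(K_V+\Gamma)$-MMP over $S$ terminates, either with a Mori fiber space or with a model on which the log canonical divisor is semi-ample over $S$.

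Consequently, if $V$ is $\Q$-factorial and of Fano type over $S$, the same holds for the $D$-MMP for every $\Q$-divisor $D$. So \ref{mmp} applies to completions of Fano type. Applying this to a small $\Q$-factorialization, one also sees that $\bigoplus_{m\ge0}\cO_V(mD)$ is finitely generated for every Weil divisor $D$ on a klt pair. Its $\Proj$ is a small modification on which $D$ becomes $\Q$-Cartier, and it is an isomorphism over the locus where $D$ is already $\Q$-Cartier.

Let $G$ be a connected linear algebraic group acting on $V$ and $S$ compatibly. Each of the operations above takes the relative $\Proj$ of the section algebra of a Weil divisor. Some multiple of this divisor is $G$-linearized on the smooth locus \cite{sumihiro}. So all these operations are $G$-equivariant.
\end{say}

\begin{thm}\label{fano}
Assume that $\operatorname{char}k=0$. Let $G$ be a connected linear algebraic group, and let $f:X\to Y$ be a $G$-equivariant contraction of Fano type. Then $f$ has a tight $G$-equivariant completion $\ol f:\ol X\to\ol Y$ of Fano type. If $X$ is $\Q$-factorial, then $\ol X$ can be chosen $\Q$-factorial.
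\end{thm}

\begin{proof}
\emph{Step 1.} We construct a completion of Fano type of a small $\Q$-factorialization of $X$. Apart from the equivariance, this is the klt case of the method of \cite{hx}.

By \cite{sumihiro}, $f$ has an equivariant completion $X_0\to Y_0$. Take $\Theta$ on $X$ as in \ref{ft}. For a sufficiently divisible $m\ge2$, the complete linear system $\mathcal M$ of the closure of $m\Theta$ in $X_0$ is $G$-stable. Take an equivariant projective resolution $\mu:W\to X_0$ on which the movable part of $\mathcal M$ becomes free. We may assume that the exceptional divisors and the strict transform of the fixed part have simple normal crossing support.

For $M\in\mathcal M$, let $M_W$ be the corresponding member of the free system. Over $X$ we have
$$\mu^*\Big(K_X+\frac1mM\Big)=K_W+\frac1mM_W+\Phi,$$
where $\Phi$ does not depend on $M$. The member extending $m\Theta$ shows that the coefficients of $\Phi$ are less than one. So we may replace $\Theta$ by $\frac1mM|_X$ for a general $M$, and then $\mu$ is a log resolution.

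Let $\Gamma$ be the closure of the strict transform of $\Theta$, plus $1-\varepsilon$ times the reduced exceptional divisor, where $0<\varepsilon\ll1$. Then $(W,\Gamma)$ is klt. Over $X$, the divisor $K_W+\Gamma-\mu^*(K_X+\Theta)$ is effective, and its support is the whole exceptional divisor. Run the $(K_W+\Gamma)$-MMP over $X_0$, and let $(X_1,\Gamma_1)$ be the result. By the negativity lemma, the part $X^q\subset X_1$ over $X$ is a small $\Q$-factorialization of $X$. It equals $X$ if $X$ is $\Q$-factorial.

Now $\Gamma_1$ is big over $Y_0$, and $K_{X_1}+\Gamma_1$ is numerically trivial over $Y$. Run the $(K_{X_1}+\Gamma_1)$-MMP over $Y_0$ as in \ref{mmp}. The resulting contraction $X^+\to Y^+$ is an equivariant completion of $X^q\to Y$ of Fano type, and $X^+$ is $\Q$-factorial.

\emph{Step 2.} Among all such completions of $X^q\to Y$, choose $\ol X^q\to\ol Y$ with the least relative Picard number. Let $D$ be a $\Q$-divisor on $\ol X^q$ which is numerically trivial over $Y$, and apply \ref{mmp}. We get another such completion $X^+\to Y^+$, and
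$$\rho(X^+/Y^+)\le\rho(X^+/\ol Y)\le\rho(\ol X^q/\ol Y).$$
By minimality, both are equalities. So $Y^+=\ol Y$, and no divisor was contracted. Hence $D$ is $\Q$-linearly equivalent to a pull-back from $\ol Y$. This proves the theorem when $X$ is $\Q$-factorial.

\emph{Step 3.} In general, pull back an $f$-ample divisor to $X^q$, and take its closure $A$ in $\ol X^q$. The steps of the $A$-MMP over $\ol Y$ are isomorphisms over $Y$. The ample model of $A$ over $\ol Y$ is therefore a completion of $f$ of Fano type. Choose Cartier divisors spanning $N^1(X/Y)$, and make their closures $\Q$-Cartier by the small modifications of \ref{ft}. We obtain an equivariant completion $\ol X\to\ol Y$ of Fano type for which $\res$ is surjective.

The map $\ol X^q\dashrightarrow\ol X$ extracts no divisor, and it extends the small morphism $X^q\to X$. Let $D$ be a $\Q$-Cartier divisor on $\ol X$ which is numerically trivial over $Y$. Then so is its strict transform on $\ol X^q$. By Step 2, this strict transform is $\Q$-linearly equivalent to a pull-back from $\ol Y$. Pushing forward, we see that the same is true of $D$.
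\end{proof}

For general contractions there is no MMP to use. Instead we adapt the classical degeneration of a variety to the cone over a hyperplane section (cf.~\cite{pinkham}). We need a lemma on the blow-ups involved.

\begin{lem}\label{blow}
Let $H$ and $B$ be effective Cartier divisors without common components on a normal variety $V$, with local equations $s$ and $t$. Assume that $H$ is normal. Let $\pi:\widetilde V\to V$ be the blow-up of $H\cap B$, with exceptional divisor $E$.
\begin{enumerate}
\item[(1)] $\widetilde V$ is normal, and it is locally given by $ut=vs$ in $V\times\mathbb P^1$.
\item[(2)] $\pi$ has a section $\iota$ over $B$, and $\iota^*E=H|_B$.
\item[(3)] $\Pic(\widetilde V)$ is generated by $\pi^*\Pic(V)$ and the connected components of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
The sequence $s,t$ is regular. This gives the local equation, and it shows that $E$ is a $\mathbb P^1$-bundle over $H\cap B$. Since $H$ is normal, $E$ has no embedded points. So $\widetilde V$ satisfies $S_2$. At a generic point of $H\cap B$, the maximal ideal is $(s,\varpi)$ for some $\varpi$, and $t=c\varpi^e+bs$ with $c$ a unit. In the chart $t=sx$ we get $s(x-b)=c\varpi^e$. So the maximal ideal at the corresponding generic point of $E$ is generated by $\varpi$. This proves (1). The section in (2) is given by $x=0$.

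For (3), it suffices to show that a line bundle of degree zero on every fiber $\mathbb P^1$ is a pull-back. Let $\mathfrak a$ be the ideal of such a fiber. Each $\mathfrak a^n/\mathfrak a^{n+1}$ is a quotient of a trivial bundle on $\mathbb P^1$, so it has no $H^1$. By the theorem on formal functions, a trivialization on the fiber extends to a neighborhood.
\end{proof}

\begin{thm}\label{general}
In any characteristic, every projective contraction $f:X\to Y$ of normal quasi-projective varieties has a tight completion by normal projective varieties.
\end{thm}

\begin{proof}
\emph{Step 1: a first completion.} Choose very ample line bundles on $X$ spanning $N^1(X/Y)$, and a completion $\ol Y$ of $Y$. Let $X'$ be the normalized closure of $X$ in the product of $\ol Y$ and the corresponding projective spaces. We get a contraction $f':X'\to\ol Y$ for which $\res$ is surjective. This remains true under further blow-ups in the boundary.

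Let $Z\subset\ol Y$ be the closure of the set of points of $Y$ with positive-dimensional fiber. Consider a connected component of $\ol Y\setminus Y$ which does not meet $Z$. Over a neighborhood of it, $f'$ is an isomorphism away from that component. By \cite[5.7.12]{rg}, $f'$ is dominated there by a blow-up with center in that component. Replace $\ol Y$ by the normalized blow-up and $X'$ by its normalized strict transform. Then $f'$ is an isomorphism near that component. We add the component to $Y$ and its preimage to $X$, which does not change $N^1(X/Y)$.

After one more blow-up, we may thus assume that every connected component $\partial_\alpha$ of $\ol Y\setminus Y$ meets $Z$ and is the support of an effective Cartier divisor. Let $B_\alpha$ be the pull-back of this divisor to $X'$. It is connected. If no component is left, we are done. This happens when $\dim Y=0$ and when $\dim X=\dim Y\le2$.

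For each $\alpha$, there is a surface in $X'$ mapping onto a curve in $Z$ which meets both $Y$ and $\partial_\alpha$. Comparing the fibers of its normalization, we get the following.
\begin{enumerate}
\item[$(*)$] Some non-zero effective $f'$-contracted $1$-cycle in $B_\alpha$ is numerically equivalent to an $f$-contracted $1$-cycle in $X$.
\end{enumerate}

\emph{Step 2: the classes to be kept.} Let $P_\alpha$ be the quotient of $\Pic(B_\alpha)$ by the line bundles which are trivial locally over $\ol Y$. Let
$$r_\alpha:\Pic(X')_\Q\longrightarrow(P_\alpha)_\Q$$
be the restriction. Fix an ample line bundle $A$ on $X'$. By $(*)$, $r_\alpha(A)\ne0$. Choose finite-dimensional subspaces $V_\alpha$ of the image of $r_\alpha$, containing $r_\alpha(A)$, such that
$$\Lambda:=\{L\in\Pic(X')_\Q\mid r_\alpha(L)\in V_\alpha\text{ for all }\alpha\}$$
maps onto $N^1(X/Y)$. Choose them with $\sum\dim V_\alpha$ minimal. We claim the following.
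\begin{enumerate}
\item[$(**)$] If $L\in\Lambda$ is numerically trivial over $Y$, then $r_\alpha(L)=0$ for all $\alpha$.
\end{enumerate}
Indeed, suppose that $r_\alpha(L)\ne0$. By $(*)$, it is not a multiple of $r_\alpha(A)$. Replace $V_\alpha$ by a hyperplane containing $r_\alpha(A)$ but not $r_\alpha(L)$. The new space $\Lambda'$ satisfies $\Lambda=\Lambda'+\Q L$, so it still maps onto $N^1(X/Y)$. This contradicts minimality.

\emph{Step 3: the construction.} Choose disjoint index sets $J_\alpha$ and ample line bundles $A_i$, $i\in J_\alpha$, such that the $r_\alpha(A_i)$ form a basis of $V_\alpha$ in which $r_\alpha(A)$ has positive coordinates. Multiples of suitable small perturbations of $A$ will do. Choose finitely many line bundles $L_j\in\Lambda$ spanning $N^1(X/Y)$, with $L_1=A$. After replacing the $L_j$ by positive multiples, we have integers $a_{ij}$, with $a_{i1}>0$, such that the restriction of
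$$T_{j\alpha}:=L_j-\sum_{i\in J_\alpha}a_{ij}A_i$$
to $B_\alpha$ is trivial locally over $\ol Y$. Below, $T$ denotes $0$ or one of the $T_{j\alpha}$.

Take $m\gg0$. For all $i\in J_\alpha$, the bundle $mA_i$ is then very ample, and $T+mA_i-B_\alpha$ is $f'$-generated with vanishing $R^1f'_*$. Let $H_i\in|mA_i|$ be general. By Bertini's theorem for normality, all intersections of the $H_i$ are normal, have the expected codimension, and have no component in $X'\setminus X$.

Blow up the preimages of the subschemes $H_i\cap B_\alpha$, $i\in J_\alpha$, one after another. By the local equation in Lemma \ref{blow}, each blow-up restricts to a blow-up of the same kind on every intersection of the remaining $H_i$. So the properties just listed persist, and the lemma applies at each stage. We obtain $\pi:\widetilde X\to X'$ with $\widetilde X$ normal, and sections $\iota_\alpha:B_\alpha\to\widetilde X$. Let $E_i$ be the total transforms of the exceptional divisors, and put
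$$M_i:=\pi^*H_i-E_i.$$
For $i\in J_\alpha$, we have $\iota_\alpha^*E_i=H_i|_{B_\alpha}$, so $\iota_\alpha^*M_i$ is trivial.

Let $i\in J_\alpha$, and consider the exact sequence
$$0\to\cO_{X'}(T+H_i-B_\alpha)\to\mathcal I_{H_i\cap B_\alpha}(T+H_i)\to\cO_{B_\alpha}(T)\to0.$$
By the choice of $m$, the middle term is $f'$-generated. So $\pi^*T+M_i$ is generated over $\ol Y$.

Put $Y_\alpha:=Y\cup\partial_\alpha$. Over $Y_\alpha$, take the contraction of $\widetilde X$ defined by $\sum_{i\in J_\alpha}M_i$. It is an isomorphism over $Y$. These contractions glue to a contraction $g:\widetilde X\to\ol X$ over $\ol Y$. Over $Y_\alpha$, the bundles $\pi^*T+M_i$ with $i\in J_\alpha$ are relatively generated and have degree zero on every $g$-contracted curve. So they descend to $\ol X$. Hence
$$D_j:=m\pi^*L_j-\sum_ia_{ij}E_i$$
descends to a line bundle on $\ol X$, since over $Y_\alpha$ it equals $m\pi^*T_{j\alpha}+\sum_{i\in J_\alpha}a_{ij}M_i$. As all $a_{i1}$ are positive, the descent of $D_1$ is ample on every fiber over $\ol Y$. Thus $\ol X$ is projective. As $D_j|_X=mL_j|_X$, the map $\res$ for $\ol X\to\ol Y$ is surjective.

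\emph{Step 4: injectivity when $\dim X\ge3$.} We first show that $H_i\cap B_\alpha$ is connected. By Grothendieck's theorem \cite[XIII, 2.1]{sga2}, a hypersurface in the spectrum of a complete local domain of dimension at least three has connected punctured spectrum. The completed local rings of $X'$ are domains. So $B_\alpha$ remains connected when finitely many points are removed. Hence any two components of $B_\alpha$ are joined by a chain in which neighbors meet in positive dimension. The ample divisor $H_i$ meets each of these intersections. It meets each component in a connected set, by \cite[III, 7.9]{hartshorne} applied to the normalization. This proves the connectedness.

Let $D$ be a line bundle on $\ol X$. By Lemma \ref{blow} (3),
$$g^*D=\pi^*L-\sum_ic_iE_i$$
with $L\in\Pic(X')$ and $c_i\in\Z$. The morphism $g\iota_\alpha$ contracts all curves in the fibers of $B_\alpha\to\ol Y$. So it factors through a scheme finite over $\ol Y$, and $\iota_\alpha^*g^*D$ is trivial locally over $\ol Y$. This means that
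\begin{equation}\label{rel}
r_\alpha(L)=m\sum_{i\in J_\alpha}c_i\,r_\alpha(A_i).
\end{equation}
In particular, $L\in\Lambda$. If $D$ is numerically trivial over $Y$, then so is $L$. By $(**)$ and (\ref{rel}), all $r_\alpha(L)$ and all $c_i$ vanish. So $L$ is numerically trivial over $\ol Y$, and hence so is $D$.

\emph{Step 5: fibered surfaces in positive characteristic.} It remains to treat the case $\dim X=2$ and $\dim Y=1$. We may take $X'$ smooth along the boundary. Each $\partial_\alpha$ is a point, and $H_i\cap B_\alpha$ is a finite set.

Let $\operatorname{char}k>0$. The fiber of $\widetilde X$ over $\partial_\alpha$ consists of $\iota_\alpha(B_\alpha)$ and disjoint projective lines, each meeting $\iota_\alpha(B_\alpha)$ in one point. In this fiber, $g$ contracts exactly $\iota_\alpha(B_\alpha)$. So the fiber of $\ol X$ is, up to a finite universal homeomorphism, a union of projective lines glued at a single point. A numerically trivial line bundle on a union of its components is therefore torsion (see \cite[Lemma 1.4]{keel}).

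Let $D$ be a $\Q$-Cartier divisor on $\ol X$ which is nef over $\ol Y$ and ample over $Y$. After adding a large multiple of a fiber, $D$ is nef and big, and the curves of $D$-degree zero are components of the boundary fibers. Keel's theorem \cite[Theorem 0.2]{keel} says that $D$ is semi-ample if its restriction to the union of these curves is. That restriction is torsion. So Lemma \ref{vertex} applies to $\ol X\to\ol Y$ and gives a tight completion.

\emph{Step 6: fibered surfaces in characteristic zero.} If the general fiber is rational, we contract $(-1)$-curves in the boundary fibers of $X'$ until these fibers are irreducible. The result is tight. So assume that the general fiber has positive genus.

Let $F_\alpha$ be the fiber of $X'$ over $\partial_\alpha$, and put $\widehat X_\alpha:=X'\times_{\ol Y}\Spec\widehat\cO_{\ol Y,\partial_\alpha}$. We repeat Steps 2 and 3 with $P_\alpha:=\Pic(\widehat X_\alpha)$ and $B_\alpha:=nF_\alpha$. The conditions on $m$ and the $H_i$ do not depend on $n$, so we may choose $n$ last. We take $m$ so large that each $mA_i$ separates subschemes of length four. A dimension count then gives the following for general $H_i$.
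\begin{enumerate}
\item[(a)] Each $H_i$ avoids the singular points of $X'$. It meets the reductions of the boundary fibers and of the singular fibers transversally at smooth points.
\item[(b)] Over any other point of $\ol Y$, the cover $\coprod H_i\to\ol Y$ has at most one ramification point, and its index is two.
\end{enumerate}

Fix $\alpha$. For $i\in J_\alpha$ and $x\in H_i\cap F_\alpha$, let $\widehat H_x\subset\widehat X_\alpha$ be the branch of $H_i$ through $x$. Let $K_n$ be the group of pairs $(L,(c_x))\in\Pic(X')\oplus\bigoplus_x\Z$ such that $L-\sum c_x\widehat H_x$ is trivial on $nF_\alpha$. The closed subgroups $K_n\cap\Pic^0(X')$ stabilize. So do the ranks of the images of $K_n$ in the finitely generated group $\mathrm{NS}(X')\oplus\bigoplus_x\Z$. Hence $K_n/K_{n+1}$ is finite for $n\gg0$. It embeds into the kernel of $\Pic((n+1)F_\alpha)\to\Pic(nF_\alpha)$. This kernel is unipotent \cite[9.2, Proposition 5]{blr}, hence torsion-free. So the $K_n$ stabilize, and we choose $n$ in the stable range for all $\alpha$.

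For a line bundle $D$ on $\ol X$, Lemma \ref{blow} now gives $g^*D=\pi^*L-\sum c_xE_x$, where $E_x$ is the connected component of $E_i$ over $x$. As in Step 4, $(L,(c_x))\in K_n$. By the choice of $n$ and the theorem on formal functions,
$$L\sim\sum c_x\widehat H_x\quad\text{on }\widehat X_\alpha.$$
It suffices to show that $c_x$ depends only on $i$. For then (\ref{rel}) holds, and we conclude as in Step 4.

On the geometric generic fiber $C$ we get $L|_C\sim\sum c_zz$. Here $z$ runs through the points of $H_i\cap C$ for $i\in J_\alpha$, and $c_z=c_x$ when $z$ lies on $\widehat H_x$. Let $Y_1\to\ol Y$ be a Galois cover over which all the $z$ become sections. Let $S$ be the normalization of $X'\times_{\ol Y}Y_1$. The preimage of $H_i$ in $S$ is ample, hence connected. So it suffices to prove that $c_z=c_{z'}$ when two distinct sections $z,z'$ over $H_i$ meet.

At a point as in (a), there are formal coordinates $u,v$ with $H_i=\{v=0\}$ and $f'=u^e$. The preimage of $H_i$ in $S$ is smooth over such a point. Hence $z$ and $z'$ meet over a ramification point as in (b), which lies on a smooth fiber. A generator of the inertia group there exchanges $z$ and $z'$ and fixes all the other sections. It also fixes the class of $L$. Therefore
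$$(c_z-c_{z'})(z-z')\sim0\quad\text{on }C.$$
If $c_z\ne c_{z'}$, then $z-z'$ is a torsion section of the relative Jacobian which vanishes at a point of good reduction. Torsion subschemes are \'etale in characteristic zero, so $z\sim z'$. This is impossible in positive genus.
\end{proof}

The proof of Theorem \ref{general} uses general hyperplane sections, so it is not equivariant. We leave the following case open. Example \ref{legendre} shows that the answer is negative for disconnected groups.

\begin{que}\label{open}
In Theorem \ref{general}, assume that $f$ is equivariant for a connected linear algebraic group. Can a tight completion be chosen equivariant, even if $f$ is neither toric nor covered by Theorem \ref{fano}?
\end{que}

\section{Examples of obstructions to completions}\label{sec5}

In this section $k=\mathbb C$. The first example shows that in Theorem \ref{all} we cannot keep the singularities of the source and the target at the same time. It is a toric form of Abhyankar's obstruction to simultaneous resolution (see \cite{abhyankar} and \cite{ag}).

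\begin{ex}[A finite morphism of smooth surfaces]\label{five}
Let $N=\Z^2$, with basis $e_1,e_2$, and let $N'=N+\Z\cdot\frac15(1,2)$. The fan $\{0,\langle e_1\rangle,\langle e_2\rangle\}$ and the inclusion $N\subset N'$ define a finite morphism $f:X\to Y$ of smooth toric surfaces. Suppose that $f$ has an equivariant completion with $\rho(\ol X/\ol Y)=0$ in which $\ol X$ and $\ol Y$ are both smooth. Then $\ol f$ is finite, so one complete fan is regular for both lattices.

Let $v_0=e_1,v_1,\dots,v_l=e_2$ be the primitive vectors of $N$ on the consecutive rays of this fan. Define $\chi:N\to\Z/5\Z$ by $\chi(a,b)=b-2a$. Its kernel is $5N'$. The primitive vector of $N'$ on $\langle v_i\rangle$ is $v_i/5$ if $\chi(v_i)=0$, and $v_i$ otherwise. Since $[N':N]=5$, exactly one of any two consecutive $v_i$ lies in $\ker\chi$. Since $v_{i-1}+v_{i+1}\in\Z v_i$, we get $\chi(e_2)=\pm\chi(e_1)$. But $\chi(e_2)=1$ and $\chi(e_1)=-2$, a contradiction.
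\end{ex}

The second example shows that Theorem \ref{general}, unlike Theorem \ref{fano}, cannot keep $\Q$-factoriality.

\begin{ex}[A pencil on an abelian surface]
Let $C_1$ and $C_2$ be distinct smooth very ample curves on an abelian surface $A$. Take the pencil spanned by $C_1+C_2$ and a general member of $|C_1+C_2|$. Blow up its base points and remove the singular fibers. We get a smooth projective contraction $f:X\to Y\subset\mathbb P^1$ with $\rho(X/Y)=1$.

Let $\ol X\to\mathbb P^1$ be a projective completion with $\ol X$ $\Q$-factorial. Let $\mu:W\to\ol X$ be a resolution dominating $A$. Choose $P\in\Pic^0(A)$ whose restrictions to $C_1$ and $C_2$ are not torsion, and let $P_W$ be a divisor representing its pull-back. The divisor $P_W-\mu^*\mu_*P_W$ is exceptional and $\mu$-numerically trivial, hence zero. So $P_W$ is torsion on every $\mu$-contracted curve, and $\mu$ contracts neither $C_1$ nor $C_2$. Thus $\ol X$ has a reducible fiber. A component of this fiber gives a non-zero element of $\ker(\res)$, so $\rho(\ol X/\mathbb P^1)\ge2$.
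\end{ex}

The last example shows that Theorem \ref{general} cannot be made equivariant for all linear algebraic groups.

\begin{ex}[Translation by a point of order two]\label{legendre}
Let $S\to\mathbb P^1$ be the relatively minimal elliptic surface given by $y^2=x(x-1)(x-t)$. Let $f:X\to Y$ be its restriction to $Y=\mathbb P^1\setminus\{0,1,\infty\}$. Then $\rho(X/Y)=1$. Let $\theta$ be the translation by the section $(0,0)$. The fiber over $t=0$ has type $I_2$, and $\theta$ exchanges its two components and its two nodes. So $\theta$ has no fixed point on this fiber.

Let $\ol X\to\mathbb P^1$ be a $\theta$-equivariant projective completion of $f$. Let $\mu:W\to\ol X$ be an equivariant resolution dominating $S$. Then $\theta$ preserves no component of the fiber of $W$ over $0$. Take a component $C$ of the fiber of $\ol X$ over $0$. Let $D$ be a positive multiple of the numerical pull-back of $C-\theta C$ to $W$, chosen with integer coefficients. Then $\theta^*D=-D\ne0$, and $D^2<0$ by Zariski's lemma.

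Let $E$ be a $\theta$-invariant effective $\mu$-exceptional divisor over $0$. Then $\cO_E(D)\in\Pic^0(E)$. The space $H^1(E,\cO_E)$ is a quotient of a stalk of the first higher direct image of $\cO_W$ on $\mathbb P^1$. That direct image is a line bundle on which $\theta$ acts trivially. So $\theta$ acts trivially on $\Pic^0(E)$, and $\cO_E(2D)$ is trivial. By the theorem on formal functions, $2D$ descends to a Cartier divisor on $\ol X$. Its class is a non-zero element of $\ker(\res)$. Hence $\rho(\ol X/\mathbb P^1)\ge2$ for every $\theta$-equivariant projective completion.
\end{ex}

\end{document}
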